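\documentclass[aps,amsmath,amssymb,showpacs,onecolumn]{revtex4}

\newcommand{\re}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Periodic-Orbit Theory of Level Correlations of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the $n$-level correlation functions of chaotic quantum systems from periodic orbits, for every $n$. For a generating function with arbitrarily many spectral determinants, the sum over all sets of orbits differing in encounters is shown to be a determinant built from two elementary series. Borel summation gives the Pfaffians of random-matrix theory, with all their non-oscillatory and oscillatory terms, for the orthogonal and unitary classes and throughout the crossover between them. The spacing distribution follows. Spin $1/2$ is covered as well, given one regularity condition. The semiclassical assumptions are those already needed for $n=2$.
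\end{abstract}

\pacs{05.45.Mt, 03.65.Sq}
\maketitle

According to the conjecture of Bohigas, Giannoni and Schmit (BGS) \cite{BGS}, the levels of a classically chaotic system fluctuate like the eigenvalues of a large random matrix. The claim extends to all local statistics. Its best known instance, the distribution of spacings between neighboring levels, depends on correlations of every order. Periodic-orbit theory has so far given a complete account only of the correlations between two levels.

Let $\rho(E)$ be the level density, $\Delta$ the mean spacing and $\langle\cdot\rangle$ an average over $E$. For distinct offsets $\epsilon_1,\dots,\epsilon_n$ the $n$-level correlation function is $R_n=\Delta^n\langle\prod_\mu\rho(E+\epsilon_\mu\Delta/\pi)\rangle$. Random-matrix theory (RMT) predicts \cite{Mehta,PM}
\begin{equation}\label{Rn}
R_n=\Pf\left[\begin{pmatrix}\mathsf J(\epsilon_\mu-\epsilon_\nu)&\mathsf S(\epsilon_\mu-\epsilon_\nu)\\-\mathsf S(\epsilon_\mu-\epsilon_\nu)&-\mathsf D(\epsilon_\mu-\epsilon_\nu)\end{pmatrix}\right]_{\mu,\nu=1}^n ,
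\end{equation}
\begin{equation}\label{kernels}
\mathsf S(\omega)=\frac{\sin\omega}{\omega},\qquad
\mathsf D(\omega)=\int_0^1\!d\lambda\,\lambda^{\kappa}\re^{\alpha\lambda^2}\sin\omega\lambda,\qquad
\mathsf J(\omega)=\int_1^\infty\!d\lambda\,\lambda^{-\kappa}\re^{-\alpha\lambda^2}\sin\omega\lambda .
\end{equation}
Here $\alpha\ge0$ measures the breaking of time-reversal invariance. The limit $\alpha\to0$ gives the orthogonal class for $\kappa=1$ and the symplectic class for $\kappa=-1$. In the unitary class $\mathsf D$ and $\mathsf J$ are absent and $R_n=\det[\mathsf S(\epsilon_\mu-\epsilon_\nu)]$.

We ask whether (\ref{Rn}) follows from Gutzwiller's trace formula \cite{Gutzwiller}. For $n=2$ the answer is known. Identical orbits \cite{Berry} and orbits differing in close encounters \cite{SR,Mueller05} give the non-oscillatory terms. Heusler, M\"uller, Altland, Braun and Haake \cite{Heusler} reached the oscillatory terms through a ratio of four spectral determinants; their argument was completed in \cite{KM,NJP} and extended to spin $1/2$ by Braun \cite{Braun}. For the crossover, Saito et al.\ \cite{Saito} evaluated the terms with one 2-encounter and identified the higher diagrams with those of a replica sigma model.

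Much less is known for $n\ge3$. Nagao and M\"uller \cite{NM} obtained the unitary result within the diagonal approximation, which for time-reversal invariant systems yields only leading terms \cite{Nagao}. M\"uller and Novaes included encounters in the non-oscillatory parts. They proved cancellation to all orders in the unitary class \cite{MN2}, and in the orthogonal class they checked the leading orders of the first few $R_n$ \cite{MN1}. (Quantum graphs have been treated by supersymmetry instead of orbits \cite{PW}; for a recent review of the orbit approach see \cite{MS}.)

Here we sum the encounter contributions for all $n$, to all orders and for every $\alpha$. The central result is the determinant formula (\ref{main}), from which we recover (\ref{Rn}) in full. We take over three assumptions from the two-level theory: the Riemann-Siegel lookalike for spectral determinants, the restriction to identical or encounter-related orbits with their ergodic weights, and the use of Borel summation. Given these, every step is exact. We treat spinless systems ($\kappa=1$) first. Spin $1/2$ needs one further condition, stated below.

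Our starting point is the generating function \cite{NM}
\begin{equation}\label{Z}
Z=\Big\langle\prod_{\mu=1}^n\frac{\det(E+f_\mu\Delta/\pi-H)}{\det(E+e_\mu\Delta/\pi-H)}\Big\rangle,\qquad
R_n=\prod_{\mu=1}^n\Big(\frac1{2i}\sum_{\varsigma_\mu=\pm}\varsigma_\mu\frac{\partial}{\partial e_\mu}\Big)Z\,\Big|_{e=f=\epsilon},
\end{equation}
where $\varsigma_\mu=\sgn\operatorname{Im}e_\mu$ names the half plane from which $e_\mu$ approaches the real axis. The second equation holds because each derivative produces $-(\Delta/\pi)\tr G^\pm$, and $\tr(G^+-G^-)=-2\pi i\rho$. We collect the $e_\mu$ with $\varsigma_\mu=+$ in a set $A$ and the others in a set $B$.

In the upper half plane the trace formula gives
\begin{equation}\label{trace}
\det(E+\epsilon\Delta/\pi-H)^{-p}\propto\exp p\Big(i\pi\bar N(E)+i\epsilon+\sum_\gamma F_\gamma\,\re^{iS_\gamma/\hbar+2i\epsilon T_\gamma/T_H}\Big),
\end{equation}
and in the lower half plane the complex conjugate expression applies. Here $\bar N$ is the smooth level staircase, $T_H=2\pi\hbar/\Delta$ is the Heisenberg time, and the orbit $\gamma$ has amplitude $F_\gamma$, action $S_\gamma$ and period $T_\gamma$.

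The Riemann-Siegel lookalike \cite{BK} writes each determinant in the numerator as the sum of a retarded and an advanced expression of this kind. The $f_\mu$ are thereby divided into a retarded set $C$ and an advanced set $D$. The rapid phases $\re^{\pm i\pi\bar N}$ cancel only if $|C|=|A|$ and $|D|=|B|$, so that \cite{KM,NM}
\begin{equation}\label{RS}
Z=\sum_{C,D:\ |C|=|A|}Z^{(1)}(A,B,C,D).
\end{equation}
As in \cite{NJP}, each $Z^{(1)}$ is expanded for offsets with large imaginary parts, where the cutoff of the lookalike at $T_H/2$ is immaterial, and the terms are then continued to real offsets.

To each retarded label $j\in A\cup C$ we assign $x_j=-i\epsilon_j$ and a weight $p_j$, equal to $1$ on $A$ and $-1$ on $C$. To each advanced label $k\in B\cup D$ we assign $y_k=i\epsilon_k$ and a weight $q_k$, equal to $1$ on $B$ and $-1$ on $D$. A weak magnetic field adds to the orbit phases a Gaussian contribution whose variance after a time $t$ is $2\alpha t/T_H$ \cite{Saito}. We abbreviate
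\[
s_{jk}=x_j+y_k,\qquad \sigma_{jk}=s_{jk}+2\alpha .
\]
Identical and mutually time-reversed orbits are summed with the rule $\sum_\gamma|F_\gamma|^2\to\int dT/T$ \cite{HOdA}. They give the exponential of $\sum_{jk}p_jq_k\int\frac{dT}{T}(\re^{-2s_{jk}T/T_H}+\re^{-2\sigma_{jk}T/T_H})$. Since $\sum p_j=0$, we find
\begin{equation}\label{diag}
Z^{(1)}=\re^{-\sum p_jx_j-\sum q_ky_k}\prod_{j,k}(s_{jk}\sigma_{jk})^{-p_jq_k}\;W,
\end{equation}
where $W=1+Z_{\rm off}$ accounts for the orbits that differ in encounters.

In an $l$-encounter, $l$ stretches of the ``original'' (retarded) orbits run close together, and the ``partner'' (advanced) orbits connect their end points, the ports, differently. We call one end of the encounter left and number the ports at either end. Original stretches then join left port $\nu$ to right port $\nu$, and partner stretches join it to right port $\nu+1$ modulo $l$. There are $2l$ such numberings. A \emph{structure} is a pairing of all ports of $V$ numbered encounters by links, together with a label and a sense of traversal for each resulting orbit.

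Every link and every encounter has a rate
\begin{equation}\label{rate}
\Gamma=2\sum x+2\sum y+\alpha\Big(\sum\eta-\sum\eta'\Big)^2 .
\end{equation}
The sums run over the passages of original and partner orbits through that piece, and $\eta,\eta'=\pm1$ are their directions. Thus a link has $\Gamma=2s_{jk}$ if both orbits traverse it in the same sense and $\Gamma=2\sigma_{jk}$ otherwise. The integrals over link durations and encounter separations give
\begin{equation}\label{rules}
W=\sum_{V\ge0}\frac1{V!}\sum_{l_1,\dots,l_V\ge2}\frac1{\prod_v 2l_v}\sum_{\rm struct}\ \prod_{\rm orig}p_j\prod_{\rm partners}q_k\ \frac{\prod_{\rm enc}(-\Gamma)}{\prod_{\rm links}\Gamma}.
\end{equation}
For four labels these are the rules of \cite{Heusler,NJP} and, with the field, of \cite{Saito}, whose offsets are twice ours and whose $b$ is $4\alpha$. Their derivation treats each link and encounter separately and does not depend on the number of labels; compare \cite{MN1}. We write $W=\sum_mW_m$, with $W_m$ homogeneous of degree $-m$ in $x,y,\alpha$. All identities for $W$ are meant order by order.

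To state the value of (\ref{rules}) we introduce two series,
\begin{equation}\label{w}
w_\pm(\sigma)=\sigma\int_0^\infty dt\;\re^{-\sigma t}\,(1\pm t)^{\mp\kappa}\,\re^{\mp\alpha t^2},
\end{equation}
in which the last two factors are expanded in $t$ and integrated term by term. We also place all labels on one line, at $z_j=x_j+\alpha$ and $z_k=-y_k-\alpha$. Then, for any number of spectral determinants,
\begin{equation}\label{main}
W=\frac{\det\big[w_{uv}/(z_u-z_v)\big]}{\det\big[1/(z_u-z_v)\big]},\qquad u\in A\cup D,\quad v\in C\cup B,
\end{equation}
with
\[
w_{ac}=w_{db}=1,\qquad w_{ab}=w_+(\sigma_{ab}),\qquad w_{dc}=w_-(\sigma_{cd}).
\]
Here and below $a,b,c,d$ denote elements of $A,B,C,D$.

To prove (\ref{main}) we first generalize $W$. We admit arbitrary weights with $\sum p_j=\sum q_k=N$. We also admit auxiliary vertices, which are counted like $l$-encounters with any $l\ge1$ but carry the factor $4N$ in place of $-\Gamma$. They are absent in the physical case $N=0$. An encounter raises the order $m$ by $l-1$ and an auxiliary vertex raises it by $l$, so each $W_m$ is a finite sum.

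Three properties can be read off from (\ref{rules}). Each $W_m$ is a polynomial in the weights. It is a rational function of the $x_j$ and $y_k$, regular when these are positive, as we may assume during the proof. Finally, labels of weight zero can be dropped, and two labels at the same position can be replaced by one carrying the sum of their weights.

The first step concerns $N$ retarded and $N$ advanced labels, all of weight $1$. In that case (\ref{rules}) is the Laplace expansion of a convergent matrix integral. We evaluate the integral in Appendix A and find
\begin{equation}\label{unit}
W=\frac{\det[w_+(\sigma_{jk})/\sigma_{jk}]}{\det[1/\sigma_{jk}]}.
\end{equation}

The second step turns (\ref{unit}) into an identity for all weights. We encode the weights in a neutral charge distribution $\chi=\sum p_j\delta_j-\sum q_k\delta_k$ and write $W[\chi]$. Let $u_1,\dots,u_n$ enumerate $A\cup D$ and $v_1,\dots,v_n$ enumerate $C\cup B$. The physical distribution is $\chi_*=\sum_\mu(\delta_{u_\mu}-\delta_{v_\mu})$. We claim that for every neutral background $\chi$ on these labels
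\begin{equation}\label{fay}
W[\chi+\chi_*]\;W[\chi]^{\,n-1}\,\det\Big[\frac1{z_{u_\mu}-z_{v_\nu}}\Big]
=\det\Big[\frac{W[\chi+\delta_{u_\mu}-\delta_{v_\nu}]}{z_{u_\mu}-z_{v_\nu}}\Big].
\end{equation}

To see this, begin with a background that has weight $0$ on $A$ and $B$, weight $1$ on $C$ and $D$, and weight $1$ on any number of extra labels, subject to neutrality. All distributions in (\ref{fay}) then have weights $0$ or $1$, and (\ref{unit}) applies to each of them.

Let $M$ be the total number of advanced labels. Attach to a retarded label $j$ the $M$-component row $(w_+(\sigma_{jk})/\sigma_{jk})_k$, and to an advanced label the corresponding unit row. A distribution selects a set $\Sigma$ of $M$ labels, the retarded ones of weight $1$ and the advanced ones of weight $0$. Denote the determinant of their rows by $[\Sigma]$, and by $[\Sigma]_0$ when $w_+$ is replaced by $1$. Expansion along the unit rows turns (\ref{unit}) into $W=[\Sigma]/[\Sigma]_0$.

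Adding $\delta_u-\delta_v$ to $\chi$ replaces $v\in\Sigma$ by $u\notin\Sigma$. By Cramer's rule, $[\Sigma;v\to u]/[\Sigma]$ is the $v$-coordinate of row $u$ in the basis $\Sigma$. Hence
\begin{equation}\label{cramer}
\frac{[\Sigma;\,v_1\to u_1,\dots,v_n\to u_n]}{[\Sigma]}=\det\Big[\frac{[\Sigma;v_\nu\to u_\mu]}{[\Sigma]}\Big],
\end{equation}
and likewise for $[\,\cdot\,]_0$.

In the latter case every row, retarded or advanced, is a nonzero multiple of $(\prod_{k'\ne k}(z-z_{k'}))_k$ taken at the position $z$ of its label. The components of this vector are polynomials of degree less than $M$. Lagrange interpolation therefore gives $[\Sigma;v\to u]_0/[\Sigma]_0=g_uh_v/(z_u-z_v)$, with nonzero factors $g_u$ and $h_v$. When (\ref{cramer}) is divided by its counterpart for $[\,\cdot\,]_0$, these factors cancel and (\ref{fay}) results.

Now let the extra labels merge with those of $A,B,C,D$. By continuity, (\ref{fay}) holds for all positive integer weights with $\sum p_j=\sum q_k$. In each order both sides are polynomials in the weights, and these integer points contain arbitrarily large grids in the hyperplane $\sum p_j=\sum q_k$. Thus (\ref{fay}) holds on the whole hyperplane.

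We may therefore put $\chi=0$, where $W=1$. This gives (\ref{main}) with $w_{uv}=W[\delta_u-\delta_v]$. Every nonempty structure contains both an original and a partner orbit, so $w_{ac}=w_{db}=1$. Eq.~(\ref{unit}) with $N=1$ gives $w_{ab}=w_+$.

The third step determines $w_{dc}$, which is $W$ for one retarded and one advanced label with $p=q=N=-1$. Put $\varphi(t)=\re^{-\alpha t^2}/(1+t)$ and let $\mathcal V$ denote the Vandermonde determinant. The Andr\'eief identity reads
\begin{equation}\label{andreief}
\det\Big[\frac{w_+(\sigma_{jk})}{\sigma_{jk}}\Big]=\frac1{N!}\int_{t_\nu>0}d^Nt\;\det[\re^{-x_jt_\nu}]\,\det[\re^{-(y_k+2\alpha)t_\nu}]\prod_\nu\varphi(t_\nu).
\end{equation}
Let all $x_j$ merge, and all $y_k$. Then (\ref{unit}) becomes the average of $\prod\varphi(t_\nu)$ with density proportional to $\mathcal V(t)^2\re^{-\sigma\sum t_\nu}$. This is the eigenvalue density of $GG^\dagger$, where $G$ is a complex Gaussian $N\times N$ matrix with entries of variance $1/\sigma$. For positive integer $p=q=N$ we thus have $W=\langle\exp\tr\ln\varphi(GG^\dagger)\rangle_G$.

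A Wick graph of this average with $n_0$ traces, $n_1$ contractions and $n_2$ index loops is proportional to $\sigma^{-n_1}N^{n_2}$. The graphs are orientable, so $n_0-n_1+n_2$ is even. Replacing $N$ by $-N$ therefore multiplies each graph by $(-1)^{n_0+n_1}$, which is the same as replacing $\ln\varphi(t)$ by $-\ln\varphi(-t)$. As each order is polynomial in $N$, the value at $N=-1$ equals the value at $N=1$ with $\varphi$ replaced by $1/\varphi(-t)=(1-t)\re^{\alpha t^2}$. This is $w_-$, and (\ref{main}) is proved for $\kappa=1$.

For spin $1/2$, with the field acting on the orbital phase only, each structure acquires an average over $SU(2)$ matrices. Braun \cite{Braun} showed that it equals $(-1/2)^m$ times a factor $-1$ per orbit. The powers of $2$ are absorbed by the doubled Heisenberg time, and the diagonal factor is unchanged. Hence $W_m[\chi_*]$ is replaced by $(-1)^mW_m[-\chi_*]$. Reversing the charges transposes the matrices in (\ref{main}) and exchanges $w_+$ with $w_-$. The sign $(-1)^m$ then turns $w_\mp$ for $\kappa=1$ into $w_\pm$ for $\kappa=-1$. So (\ref{main}) holds for $\kappa=-1$ too.

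We return to the generating function. Let $\mathcal C=\det[1/(e_\mu-f_\nu)]$, with rows ordered as $(A,B)$ and columns as $(C,D)$. Cauchy's product formula gives
\begin{equation}\label{cauchy}
\begin{split}
\det\Big[\frac1{z_u-z_v}\Big]&=\det\Big[\frac1{x_a-x_c}\Big]\det\Big[\frac1{y_b-y_d}\Big]\prod_{j,k}\sigma_{jk}^{-p_jq_k},\\
\mathcal C&=\det\Big[\frac1{a-c}\Big]\det\Big[\frac1{b-d}\Big]\prod_{j,k}s_{jk}^{\,p_jq_k}.
\end{split}
\end{equation}
The first product is exactly the contribution of time-reversed orbits to (\ref{diag}), and it cancels against the denominator of (\ref{main}). We multiply the rows $a$ by $-i$ and the rows $d$ by $i$, and distribute the exponential in (\ref{diag}) over rows and columns. This yields
\begin{equation}\label{Z1}
Z^{(1)}=\frac1{\mathcal C}\det\begin{pmatrix}\dfrac{\re^{i(a-c)}}{a-c}&-iK_+(a-b)\\[2mm]-iK_-(c-d)&\dfrac{\re^{-i(b-d)}}{b-d}\end{pmatrix},\qquad
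K_\pm(\omega)=\re^{\pm i\omega}\,\frac{w_\pm(2\alpha-i\omega)}{2\alpha-i\omega},
\end{equation}
with rows $(A,D)$ and columns $(C,B)$. In the unitary class the factors $\sigma_{jk}$ are absent from (\ref{diag}), and $W=1$ as shown in Appendix A. There (\ref{Z1}) holds with $K_\pm=0$.

The sum (\ref{RS}) over the choices of $C$ and $D$ is a Pfaffian. Define an antisymmetric matrix $P$, with indices in the order $e_1,f_1,\dots,e_n,f_n$, by
\begin{equation}\label{P}
P_{ef}=\frac{\re^{i\varsigma(e-f)}}{e-f},\qquad P_{ab}=-iK_+(a-b),\qquad P_{aa'}=P_{bb'}=0,\qquad
P_{ff'}=-i\big[K_-(f-f')-K_-(f'-f)\big],
\end{equation}
where $\varsigma$ is the sign belonging to $e$. Then
\begin{equation}\label{Pf}
Z=\Pf P\,/\,\mathcal C .
\end{equation}

Indeed, expand $\Pf P$ in perfect matchings and split each $P_{ff'}$ into its two terms. Each $f$ then appears with an explicit factor $\re^{-if}$ or $\re^{if}$, and we assign it to $C$ or $D$ accordingly. The terms with given $C,D$ form the Pfaffian in which only the pairs $ac$, $bd$, $ab$, $cd$ are kept. These pairs join $A\cup D$ to $C\cup B$, which forces $|C|=|A|$.

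Both $\Pf P$ and $\mathcal C$ are antisymmetric in the $e_\mu$ and in the $f_\mu$, so we may use the order $a_1,c_1,a_2,c_2,\dots,b_1,d_1,b_2,d_2,\dots$. After each $b_\mu$ is exchanged with $d_\mu$, the Pfaffian is $(-1)^{|D|}\det[P_{uv}]$. Absorbing the signs in the rows $d$ gives the determinant in (\ref{Z1}), which proves (\ref{Pf}).

It remains to sum the two series. Appendix B shows that they are Borel summable for real $\omega\ne0$, with
\begin{equation}\label{borel}
K_+(\omega)=\int_1^\infty\!d\lambda\,\lambda^{-\kappa}\re^{i\omega\lambda-\alpha(\lambda^2-1)},\qquad
K_-(\omega)-K_-(-\omega)=\int_{-1}^1\!d\lambda\,\lambda^{\kappa}\re^{-i\omega\lambda+\alpha(\lambda^2-1)} .
\end{equation}
The second path runs through the half plane $\omega\operatorname{Im}\lambda<0$. Borel summation respects sums and products, so (\ref{Z1}) and (\ref{Pf}) hold for the summed functions. For $\kappa=1$ the choice of path is irrelevant and $P_{ff'}=-2\re^{-\alpha}\mathsf D(f-f')$.

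Finally we insert (\ref{Pf}) in (\ref{Z}). Each $\varsigma_\mu$ occurs in just one factor of every matching. The operations $\frac1{2i}\sum\varsigma_\mu$ can therefore be applied entry by entry, with the result
\begin{equation}
P_{ef}\to\mathsf S(e-f),\qquad P_{ee'}\to\frac{K_+(e-e')-K_+(e'-e)}{4i}=\tfrac12\re^{\alpha}\mathsf J(e-e').
\end{equation}
The new Pfaffian is regular at $e=f$. Moreover, $1/\mathcal C$ equals $\prod_\mu(e_\mu-f_\mu)$ times a smooth function whose value at $e=f$ is $1$. All $n$ derivatives must act on this product. Every matching contains as many pairs $ee'$ as pairs $ff'$, so the factors $\frac12\re^{\alpha}$ and $2\re^{-\alpha}$ cancel. What is left is the RMT result (\ref{Rn}), for every $n$ and $\alpha$.

For $\kappa=-1$ the second integrand in (\ref{borel}) has a pole at $\lambda=0$, and the stated path gives $\mathsf D-\frac\pi2\sgn\omega$ in place of $\mathsf D$. The extra term is half a residue, a Stokes contribution that the power series does not fix. It would give $Z$ a pole at $f=f'$, where $\mathcal C$ vanishes, although (\ref{Z}) is entire in the $f_\mu$. Already for $n=2$, regularity requires $P_{ff'}\to0$ as $f\to f'$. The only multiple of the residue that achieves this is the one giving the principal value, and with that choice (\ref{Rn}) follows for spin $1/2$ as well. This regularity condition is the additional input announced above. It plays the role of the reality condition used by Braun for two levels \cite{Braun}.

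We close with three remarks. First, for a nondegenerate spectrum the probability that an interval of length $\ell\Delta$ contains no level is $\sum_{n\ge0}\frac{(-1/\pi)^n}{n!}\int_{[0,\pi\ell]^n}R_n\,d^n\epsilon$. Its second derivative is the spacing density. The RMT spacing distributions of the orthogonal class and of the crossover \cite{Mehta} thus follow from periodic orbits.

Second, several ingredients have a history. The representation of encounter sums by matrix integrals is due to \cite{Mueller05,NJP,Saito,MN2}. Eq.~(\ref{fay}) is a Fay-type identity, familiar from integrable hierarchies \cite{Miwa}, and its use at $N=0$ is close in spirit to the exact replica method of \cite{Kanzieper,SV}. Here only polynomials are continued, so the continuation is unique. Pfaffians like (\ref{Pf}) are known for the Gaussian ensembles \cite{BS}, but no such average was used. What is new is the evaluation (\ref{main}) of the orbit sum for arbitrarily many determinants, and the resulting semiclassical derivation of (\ref{Rn}).

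Third, this is not a mathematical proof of the BGS conjecture. The lookalike formula and the neglect of other action correlations remain unproved, as they do for $n=2$. We have shown that they imply universality at every order of correlation.

\bigskip
\noindent{\it Appendix A: The matrix integral}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}
\medskip

We prove (\ref{unit}) for $x_j,y_k>0$ and $\alpha\ge0$. Let $\Psi$ be a real $2N\times2N$ matrix of operator norm less than $1$. Put $X=\diag(x_j)\otimes1_2$, $Y=\diag(y_k)\otimes1_2$ and $\tau=1_N\otimes\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$, and consider
\begin{equation}\label{I}
\mathcal I=\int\frac{d\Psi\;\re^{-\mathcal S}}{\det(1-\Psi^T\Psi)^{2N}},\qquad
\mathcal S=\sum_{l\ge1}\frac{2\partial_\vartheta+\alpha\partial_\theta^2}{2l}\,\tr\big(\re^{\vartheta X+\theta\tau}\Psi\,\re^{\vartheta Y-\theta\tau}\Psi^T\big)^l\Big|_{\vartheta=\theta=0}.
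\end{equation}
In the eigenbasis of $\tau$ the transpose becomes the adjoint, and the entries obey $\Psi_{j\eta,k\eta'}^*=\Psi_{j,-\eta;k,-\eta'}$. The $l$-th term of $\mathcal S$ is $\frac1{2l}\sum\Gamma\,\Psi\Psi^\dagger\cdots\Psi\Psi^\dagger$, summed over indices, with $\Gamma$ as in (\ref{rate}). We read the factors $\Psi$ and $\Psi^\dagger$ as left and right ports, the indices $(j,\eta)$ as original stretches and the indices $(k,\eta')$ as partner stretches.

The term $l=1$ defines a Gaussian integral $\mathcal I_0\propto\prod_{jk}(s_{jk}\sigma_{jk})^{-1}$ with contractions $1/\Gamma$. A contraction either joins $\Psi$ to $\Psi^\dagger$ and keeps $\eta,\eta'$, or joins two like factors and reverses $\eta,\eta'$. This is just how directions are continued along a link. The determinant in (\ref{I}) contributes $\exp\sum_l\frac{4N}{2l}\tr(\Psi\Psi^T)^l$, which supplies the auxiliary vertices. By Wick's theorem, the expansion of $\mathcal I/\mathcal I_0$ about $\Psi=0$ is $W$.

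To sum the series for $\mathcal S$, define the block matrices $\Lambda=\diag(1,-1)$, $\mathcal E=\diag(X,-Y)$ and $\Phi=\binom{\Psi}{1}$, and let $\tau$ act on both blocks. Let $\Pi=\Phi(\Phi^T\Lambda\Phi)^{-1}\Phi^T\Lambda$ and $Q=1-2\Pi$. Then
\begin{equation}\label{S}
\begin{split}
\mathcal S&=-\tfrac12(2\partial_\vartheta+\alpha\partial_\theta^2)\big[\ln\det(-\Phi^T\Lambda\,\re^{\vartheta\mathcal E+\theta\tau}\Phi)+\vartheta\tr Y\big]_{\vartheta=\theta=0}\\
&=-\tr\Pi\mathcal E-\tr Y-\tfrac\alpha2\tr[\Pi-(\Pi\tau)^2]
=\tfrac12\tr\mathcal E(Q-\Lambda)+\tfrac\alpha8\tr[(Q\tau)^2-1].
\end{split}
\end{equation}
The first term equals $\tr[X\Psi\Psi^T(1-\Psi\Psi^T)^{-1}+Y\Psi^T\Psi(1-\Psi^T\Psi)^{-1}]$, and the second is nonnegative by (\ref{Srad}) below. So $\mathcal S$ has its only minimum at $\Psi=0$ and diverges like the inverse distance to the boundary. The integral converges and Laplace's method applies.

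The domain of $\Psi$ is the noncompact symmetric space $O(2N,2N)/O(2N)\times O(2N)$, and the measure in (\ref{I}) is its invariant measure \cite{Helgason}. The group acts by fractional linear maps on $\Psi$ and by conjugation on $Q$. We identify $\mathbb R^{2N}$ with $\mathbb C^N$, so that matrices commuting with $\tau$ are complex linear and those anticommuting with it are antilinear. The group elements commuting with $\tau$ form $U(N,N)$. We separate off this subgroup, following the split into diffuson and Cooperon factors in \cite{AIE}.

The map $\Psi\mapsto\tau\Psi\tau$ is an isometric involution. Its fixed points, the linear $\Psi$, form the $U(N,N)$ orbit of $0$. The midpoint of the unique geodesic from $\Psi$ to $\tau\Psi\tau$ is such a fixed point. Once it is moved to $0$ we have $\tau\Psi\tau=-\Psi$, so $\Psi$ is antilinear. A singular value decomposition now gives
\[
\Psi=g\cdot(\varrho\,\mathcal K),\qquad g\in U(N,N),\quad \varrho=\diag(\varrho_\nu),\quad 0\le\varrho_\nu<1,
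\]
where $\mathcal K$ is complex conjugation. For distinct, positive and ordered $\varrho_\nu$ this representation is unique up to a torus $U(1)^N$.

By invariance it suffices to compute the Jacobian at $g=1$. A generator $\left(\begin{smallmatrix}\Xi_1&\zeta\\ \zeta^\dagger&\Xi_2\end{smallmatrix}\right)$ with anti-Hermitian $\Xi_{1,2}$, together with a change $\delta\varrho$, produces
\[
\delta\Psi=(\zeta-\varrho\zeta^T\varrho)+(\delta\varrho+\Xi_1\varrho-\varrho\,\Xi_2^*)\,\mathcal K .
\]
The linear part has Jacobian $\prod_{\mu<\nu}(1-\varrho_\mu^2\varrho_\nu^2)^2\prod_\nu(1-\varrho_\nu^2)^2$. The antilinear part has that of the complex singular value decomposition, $\mathcal V(\varrho^2)^2\prod_\nu\varrho_\nu$. The density in (\ref{I}) is $\prod_\nu(1-\varrho_\nu^2)^{-4N}$. In the variables $\lambda_\nu=(1+\varrho_\nu^2)/(1-\varrho_\nu^2)$ we have
\[
\lambda_\mu^2-\lambda_\nu^2=\frac{4(\varrho_\mu^2-\varrho_\nu^2)(1-\varrho_\mu^2\varrho_\nu^2)}{(1-\varrho_\mu^2)^2(1-\varrho_\nu^2)^2},\qquad d\lambda_\nu=\frac{4\varrho_\nu\,d\varrho_\nu}{(1-\varrho_\nu^2)^2},
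\]
so the measure is proportional to $\mathcal V(\lambda^2)^2\,d^N\lambda\,dg$.

At $\Psi=\varrho\mathcal K$ the matrix $Q$ has the linear part $\hat\lambda=\diag(\lambda,-\lambda)$ and the antilinear off-diagonal blocks $\mp\sqrt{\lambda^2-1}\,\mathcal K$. Antilinear maps are traceless, and $\tr(Q\tau)^2$ is invariant under $U(N,N)$. Hence
\begin{equation}\label{Srad}
\mathcal S=\tr_{\mathbb C}\mathcal E(g\hat\lambda g^{-1}-\Lambda)+\alpha\sum_\nu(\lambda_\nu^2-1),
\end{equation}
where $\tr_{\mathbb C}$ is the trace on $\mathbb C^{2N}$.

The integral over $g$ is the noncompact Harish-Chandra--Itzykson-Zuber integral \cite{FS}. For positive $x_j,y_k,\lambda_\nu$ it reads
\begin{equation}
\int_{U(N,N)}dg\;\re^{-\tr_{\mathbb C}\mathcal E g\hat\lambda g^{-1}}=c_N\,\frac{\det[\re^{-x_j\lambda_\nu}]\,\det[\re^{-y_k\lambda_\nu}]}{\mathcal V(x,-y)\,\mathcal V(\lambda,-\lambda)},
\end{equation}
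with a constant $c_N$. Up to signs, $\mathcal V(\lambda,-\lambda)=\mathcal V(\lambda^2)^2\prod2\lambda_\nu$ and $\mathcal V(x,-y)=\mathcal V(x)\mathcal V(y)\prod s_{jk}$. The factor $\mathcal V(\lambda^2)^2$ thus cancels against the measure. Setting $\lambda_\nu=1+t_\nu$ and using (\ref{andreief}), we obtain
\[
\mathcal I\propto\frac{\det[w_+(\sigma_{jk})/\sigma_{jk}]}{\mathcal V(x)\mathcal V(y)\prod s_{jk}} .
\]
Since $\det[1/\sigma_{jk}]=\mathcal V(x)\mathcal V(y)/\prod\sigma_{jk}$, division by $\mathcal I_0$ gives (\ref{unit}) up to a constant. That constant is $1$ because both sides start with $1$.

In the unitary class all stretches run from left to right, $\alpha$ drops out, and $2l$ in (\ref{rules}) is replaced by $l$. We give auxiliary vertices the factor $2N$. The matrix $\Psi$ is now complex and $N\times N$, and the measure is $\det(1-\Psi^\dagger\Psi)^{-2N}d\Psi$. The substitution $G=\Psi(1-\Psi^\dagger\Psi)^{-1/2}$ maps squared singular values as $r\mapsto r/(1-r)$ and turns this measure into $dG$. It also turns $\mathcal S$ into $2\sum s_{jk}|G_{jk}|^2$. Hence $W=1$ for unit weights and, by merging and polynomiality, for all weights. This is the cancellation found in \cite{NJP} for $n=2$ and in \cite{MN2} for the non-oscillatory terms.

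\bigskip
\noindent{\it Appendix B: Borel summation}
\medskip

Let $\sigma=2\alpha-i\omega$ with real $\omega\ne0$. In (\ref{w}) substitute $\xi=\sigma t\pm\alpha t^2$ and write $\lambda=1\pm t$. Term by term, $w_\pm=\int_0^\infty d\xi\,\re^{-\xi}\,\hat w_\pm(\xi)$ with
\[
\hat w_\pm(\xi)=\frac{\sigma\,\lambda^{\mp\kappa}}{\sqrt{\sigma^2\pm4\alpha\xi}},\qquad
\lambda=\frac{i\omega+\sqrt{\sigma^2\pm4\alpha\xi}}{2\alpha},
\]
where the root equals $\sigma$ at $\xi=0$. For $\alpha=0$ the second formula becomes $\lambda=1\pm i\xi/\omega$. The coefficient of $\xi^m$ in $\hat w_\pm$ is homogeneous of degree $-m$ in $\sigma,\alpha$, so $\hat w_\pm$ is the Borel transform of $w_\pm$.

Its only possible singularities are $\xi=\mp\sigma^2/4\alpha$, for $\alpha>0$, and $\xi=\mp(\alpha-i\omega)$, where $\lambda=0$. Neither is real. Thus $\hat w_\pm$ is analytic and polynomially bounded in a sector around the positive axis, and the series is Borel summable \cite{Sokal}.

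For $w_+$ the path $\lambda(\xi)$ stays in $\operatorname{Re}\lambda>0$ and can be deformed to $[1,\infty)$, with an Abel limit if $\alpha=0$. This gives the first formula in (\ref{borel}). For $w_-$ it runs from $1$ to $-i\infty\sgn\omega$ within the half plane $\omega\operatorname{Im}\lambda<0$, so that
\[
K_-(\omega)=\int_{-i\infty\sgn\omega}^{1}d\lambda\,\lambda^\kappa\,\re^{-i\omega\lambda+\alpha(\lambda^2-1)} .
\]
Because $\kappa$ is odd, the substitution $\lambda\to-\lambda$ shows that $K_-(-\omega)$ is the same integral with upper limit $-1$. The two tails cancel in the difference, which gives the second formula in (\ref{borel}).

\bigskip
\noindent{\it Appendix C: Leading contributions}
\setcounter{equation}{0}\renewcommand{\theequation}{C\arabic{equation}}
\medskip

As a check we compute $W_1$ directly from (\ref{rules}), for $\kappa=1$ and any $n$. The four ports of a 2-encounter can be paired in three ways, each with the factor $1/4$. Joining left to left and right to right gives a Sieber-Richter pair. Its encounter has the rate $4s_{jk}$, its links have the rates $2s_{jk}$ and $2\sigma_{jk}$, and there are four choices of senses. It contributes $-p_jq_k/\sigma_{jk}$.

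In the second pairing one original orbit splits into two partners. The encounter rate is the sum of the two link rates, plus $8\alpha$ if both partners run against the original orbit. The sum of link rates gives no contribution because $\sum q_k=0$. The remainder gives $-\alpha p_jq_kq_{k'}/\sigma_{jk}\sigma_{jk'}$. The third pairing is the same with the roles of original and partner orbits exchanged. Altogether
\begin{equation}\label{W1}
W_1=-\sum_{j,k}\frac{p_jq_k}{\sigma_{jk}}-\alpha\,\mathcal U,\qquad
\mathcal U=\sum_jp_j\Big(\sum_k\frac{q_k}{\sigma_{jk}}\Big)^2+\sum_kq_k\Big(\sum_j\frac{p_j}{\sigma_{jk}}\Big)^2 .
\end{equation}

On the other hand, $w_\pm=1-1/\sigma\mp2\alpha/\sigma^2+\dots$. The first-order change of every entry in the numerator of (\ref{main}) is generated from $1/(z_u-z_v)$ by the operator
\[
\sum_j\partial_{x_j}-\frac\alpha2\Big(\sum_jp_j\partial_{x_j}^2+\sum_kq_k\partial_{y_k}^2\Big).
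\]
Each variable occurs in only one row or column, so the operator may be applied to the whole Cauchy determinant. By the product form (\ref{cauchy}), the first sum multiplies that determinant by $-\sum p_jq_k/\sigma_{jk}$, and each of the other two sums multiplies it by $\mathcal U$. This reproduces (\ref{W1}).

For four determinants, (\ref{main}) reduces to
\begin{equation}
W=1+\frac{(x_a-x_c)(y_b-y_d)}{\sigma_{ad}\,\sigma_{cb}}\,\big[w_+(\sigma_{ab})\,w_-(\sigma_{cd})-1\big].
\end{equation}
Its first-order term agrees with Eqs.~(38) and (44) of \cite{Saito}. At $\alpha=0$ the $m$-th term of the bracket is $(-1)^m(m-1)!\,s_{ab}^{1-m}(1/s_{cd}+m/s_{ab})$. This is the known orthogonal series behind the result of \cite{Heusler}, in the form given in Eq.~(8) of \cite{Braun}.

\end{document}
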